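\documentclass[12pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title{The Antipode of a Simplicial Complex, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the cancellation-free formula of Benedetti, Hallam and Machacek for the antipode in the Hopf algebra of simplicial complexes. Their formula is a sum over the flats of the 1-skeleton. We form the same sum for any graph containing the 1-skeleton and show, in one line, that its value does not depend on the graph. For the complete graph the sum is Takeuchi's formula.
\end{abstract}

\section{Introduction}

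The antipode of a graded connected Hopf algebra is given by an alternating sum due to Takeuchi~\cite{Tak}. In combinatorial examples most terms of this sum tend to cancel, and one would like to know what remains. For graphs the answer was found by Humpert and Martin~\cite{HM}, and independently by Aguiar and Ardila~\cite{AA}. Benedetti, Hallam and Machacek~\cite{BHM} extended it to simplicial complexes. The surviving terms are indexed by the flats of the 1-skeleton, and their coefficients count acyclic orientations.

In this paper we prove the theorem of~\cite{BHM} by keeping the complex fixed and varying the graph that indexes the sum. If this graph is complete, the formula is Takeuchi's. If we delete from it an edge that does not belong to the complex, the terms combine in pairs and the formula keeps its shape. When no such edge is left, we have the theorem. The only fact about acyclic orientations needed for a deletion is their deletion--contraction recurrence, whose short proof we include.

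Section~\ref{basics} recalls the Hopf algebra and derives Takeuchi's formula for it. Section~\ref{main} reviews the earlier proofs, gives the new one, and works through an example.

\section{The Hopf algebra of simplicial complexes}\label{basics}

\subsection{Hopf algebra background}

Let $\mathcal H$ be a graded connected bialgebra over a field $\K$, with product $m$ and coproduct $\Delta$. Its \emph{antipode} is the unique linear map $S:\mathcal H\to\mathcal H$ such that $S(1)=1$ and $m\circ(\mathrm{Id}\otimes S)\circ\Delta$ vanishes in every positive degree. We use nothing else from the theory of Hopf algebras.

\subsection{Simplicial complexes}

A \emph{simplicial complex} $\Gamma$ on a finite set $V$ is a family of subsets of $V$, called \emph{faces}, which contains the empty set and all singletons and is closed under taking subsets. Its \emph{1-skeleton} $\Gamma^{(1)}$ is the graph on $V$ whose edges are the two-element faces. For $T\subseteq V$, the faces contained in $T$ form the \emph{induced complex} $\Gamma_T$.

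The Hopf algebra $\A$ of~\cite{BHM} has the isomorphism classes of simplicial complexes as a basis, and is graded by the number of vertices. Its product is the disjoint union $\uplus$, its unit is the complex with no vertices, and its coproduct is
$$
\Delta(\Gamma)=\sum_{T\subseteq V}\Gamma_T\otimes\Gamma_{V\setminus T}.
$$
For $V\neq\emptyset$ the definition of $S$ therefore reads
$S(\Gamma)=-\sum_{\emptyset\ne T\subseteq V}\Gamma_T\uplus S(\Gamma_{V\setminus T})$.
Iterating this gives Takeuchi's formula
\begin{equation}\label{takeuchi}
S(\Gamma)=\sum_{(V_1,\dots,V_\ell)}(-1)^{\ell}\,\Gamma_{V_1}\uplus\cdots\uplus\Gamma_{V_\ell},
\end{equation}
where $(V_1,\dots,V_\ell)$ runs over the ordered partitions of $V$ into nonempty parts.

\section{A short proof of the antipode formula}\label{main}

We begin with some notation for graphs, in which loops and parallel edges are allowed. Let $H$ be a graph on $V$ and let $F\subseteq E(H)$. Write $c(F)$ for the number of connected components of $(V,F)$. The \emph{contraction} $H/F$ has these components as its vertices and $E(H)\setminus F$ as its edges. The set $F$ is a \emph{flat} if each of the components is an induced subgraph of $H$, that is, if $H/F$ has no loop. We denote the set of flats by $\F(H)$.

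For a graph $M$, let $a(M)$ be the number of its acyclic orientations, and put
$$
\alpha(M)=(-1)^{|V(M)|}\,a(M).
$$
A loop counts as a directed cycle, so $\alpha(H/F)=0$ unless $F$ is a flat. Parallel edges must point the same way, so merging them does not change $a(M)$. The following recurrence is classical; see Stanley~\cite{Sta}.

\begin{lem}\label{dc}
For every edge $e$ of a graph $M$ we have $\alpha(M)+\alpha(M/e)=\alpha(M-e)$.
\end{lem}

\begin{proof}
If $e$ is a loop, then $\alpha(M)=0$ and $M/e=M-e$. Suppose it is not. Every acyclic orientation of $M$ or of $M/e$ comes from one of $M-e$. Of the latter, say that $p$ have a directed path between the ends of $e$ and $q$ do not. One of the first kind extends acyclically to $M$ in exactly one way, with $e$ directed like the path, and acquires a directed cycle in $M/e$. One of the second kind extends in both ways and stays acyclic in $M/e$. Hence $a(M)-a(M/e)=(p+2q)-q=a(M-e)$, and $M/e$ has one vertex fewer than the other two graphs.
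\end{proof}

Given a simplicial complex $\Gamma$ on $V$ and any set $F$ of two-element subsets of $V$, define
$$
\Gamma_{V,F}=\{X\in\Gamma \mid \text{every two-element subset of $X$ belongs to $F$}\}.
$$
This is the definition in~\cite{BHM}, except that we do not require the members of $F$ to be edges of $\Gamma$.

Theorem~\ref{antipode} below has several proofs. The one in~\cite{BHM} follows Benedetti and Sagan~\cite[Theorem 7.1]{BS}. It sorts the terms of~(\ref{takeuchi}) by flat and acyclic orientation, and builds a sign-reversing involution on each class. Aguiar and Ardila~\cite{AA} deduce the theorem from their antipode formula for generalized permutahedra. For graphs, the most direct earlier proof we know is the induction of Humpert and Martin~\cite[Theorem 3.1]{HM}. It constructs a bijection between two families of triples, tracks ranks through it, and ends with inclusion--exclusion over sets of sources. One can also identify each coefficient with a value of a chromatic or characteristic polynomial at $-1$, and then evaluate it by the theorem of Stanley~\cite{Sta} or that of Zaslavsky; see Foissy~\cite{Foi} and Sanchez~\cite[Example 4.10]{San} for treatments along these lines. The usual proof of Stanley's theorem combines Lemma~\ref{dc} with a matching recurrence for colorings. We need the lemma alone, and we never have to determine which terms of~(\ref{takeuchi}) contribute to a given flat.

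\begin{thm}[Benedetti--Hallam--Machacek]\label{antipode}
If $\Gamma$ is a simplicial complex on a nonempty set $V$, then
$$
S(\Gamma)=\sum_{F\in\F(\Gamma^{(1)})}(-1)^{c(F)}\,a(\Gamma^{(1)}/F)\,\Gamma_{V,F}.
$$
\end{thm}

\begin{proof}
For a simple graph $H$ on $V$, set
$$
R(H)=\sum_{F\subseteq E(H)}\alpha(H/F)\,\Gamma_{V,F}.
$$
Only flats contribute, so the theorem asserts that $S(\Gamma)=R(\Gamma^{(1)})$.

Let $K$ be the complete graph on $V$. A flat $F$ of $K$ consists of all pairs inside the parts of a set partition $\{V_1,\dots,V_\ell\}$ of $V$. Then $\Gamma_{V,F}=\Gamma_{V_1}\uplus\cdots\uplus\Gamma_{V_\ell}$, and the acyclic orientations of $K/F$ are the $\ell!$ orderings of the parts. Thus~(\ref{takeuchi}) says that $S(\Gamma)=R(K)$.

Now let $e$ be an edge of $H$ that is not a face of $\Gamma$. No face contains $e$, so $\Gamma_{V,F\cup\{e\}}=\Gamma_{V,F}$ for every $F$. Pairing $F$ with $F\cup\{e\}$ and applying Lemma~\ref{dc} to $M=H/F$ gives
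\begin{equation}\label{step}
R(H)=\sum_{F\subseteq E(H-e)}\Big(\alpha(H/F)+\alpha\big((H/F)/e\big)\Big)\,\Gamma_{V,F}=R(H-e).
\end{equation}
Deleting from $K$, one at a time, the edges that are not faces of $\Gamma$, we get $R(K)=R(\Gamma^{(1)})$.
\end{proof}

The formula is cancellation-free. Indeed, for a flat $F$ of $\Gamma^{(1)}$ the complex $\Gamma_{V,F}$ has 1-skeleton $(V,F)$, so it has $c(F)$ connected components. Isomorphic terms therefore carry the same sign.

As an example, let $\Gamma$ have maximal faces $\{1,2,3\}$ and $\{2,3,4\}$. The only edge of $K$ missing from $\Gamma$ is $e=14$, so a single use of~(\ref{step}) suffices. It is carried out in Table~\ref{tab}. The two middle columns hold the coefficients of Takeuchi's formula, and their sum is the coefficient in Theorem~\ref{antipode}. Write $x$ for a point, $y$ for an edge, $z$ for a filled triangle and $w$ for a path on three vertices, and denote disjoint union by juxtaposition. Then
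$$
S(\Gamma)=18x^4-28x^2y+4y^2+4xz+4xw-\Gamma .
$$

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$F\in\F(\Gamma^{(1)})$ & $\Gamma_{V,F}$ & $\alpha(K/F)$ & $\alpha((K/F)/e)$ & $\alpha(\Gamma^{(1)}/F)$\\ \hline
$\emptyset$ & $x^4$ & $24$ & $-6$ & $18$\\ \hline
$\{23\}$ & $x^2y$ & $-6$ & $2$ & $-4$\\ \hline
$\{12\}$, $\{13\}$, $\{24\}$, $\{34\}$ & $x^2y$ & $-6$ & $0$ & $-6$\\ \hline
$\{12,34\}$, $\{13,24\}$ & $y^2$ & $2$ & $0$ & $2$\\ \hline
$\{12,13,23\}$, $\{23,24,34\}$ & $xz$ & $2$ & $0$ & $2$\\ \hline
$\{12,24\}$, $\{13,34\}$ & $xw$ & $0$ & $2$ & $2$\\ \hline
$\{12,13,23,24,34\}$ & $\Gamma$ & $0$ & $-1$ & $-1$\\ \hline
\end{tabular}
\caption{Deleting the edge $e=14$ from the complete graph.}\label{tab}
\end{table}

\begin{rem}
The proof shows more, namely that $S(\Gamma)=R(H)$ for \emph{every} simple graph $H$ on $V$ containing $\Gamma^{(1)}$. Takeuchi's formula and Theorem~\ref{antipode} are the two extreme members of this family. No division is used, so the field $\K$ may have any characteristic.
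\end{rem}

\begin{rem}
Reducing to complete graphs by adding edges is an old technique for chromatic polynomials; see Read~\cite{Read}. Close in spirit to~(\ref{step}) is the work of Aguiar, Bastidas and Mahajan~\cite{ABM}, who study Takeuchi elements of hyperplane arrangements and obtain the recurrence for the characteristic polynomial by passing to a subarrangement. Aval, Karaboghossian and Tanasa~\cite{AKT} also use an induction on edges, to find the signed count of the ordered partitions compatible with one acyclic digraph. What appears to be new here is that the whole antipode sum, taken over all edge sets of an auxiliary graph, is invariant under deletion.
\end{rem}

\end{document}
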